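\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\1}{\mathds{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\df}{\operatorname{def}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\H}{\mathcal H}
\renewcommand{\L}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathcal Z}
\newcommand{\IB}{\mathbb B}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dg}{\,\frac{d\gamma}{\gamma}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
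\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Ratio Ergodic Theorems]{The Chacon--Ornstein Theorem for von Neumann Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a ratio ergodic theorem for every positive contraction on the predual of a $\sigma$-finite von Neumann algebra: The relative Hamiltonians of the ergodic sums of two comparable faithful states converge strongly along a set of density one. Exceptional times cannot be avoided in any properly infinite algebra. We also prove a pointwise theorem along the full sequence, which contains the classical one.
\end{abstract}

\maketitle

\section*{Introduction}

Ergodic theorems describe the long-time behavior of the sums $S_n=1+T+\dots+T^{n-1}$ of a Markov operator $T$. In the presence of an invariant probability measure, these sums grow linearly and one divides them by $n$. For a null recurrent Markov chain or an ergodic transformation of an infinite measure space, this normalization only yields the limit zero. One has to compare two ergodic sums with each other instead.

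In the classical case, this is achieved by the ratio ergodic theorem of Chacon and Ornstein \cite{CO60}, which contains the theorems of Birkhoff, Hopf and Hurewicz. If $T$ is any positive contraction on $L^1$ and $f,g\in L^1$ with $g>0$, then
\begin{equation*}
\lim_{n\to\infty}\frac{f+Tf+\dots+T^{n-1}f}{g+Tg+\dots+T^{n-1}g}
\end{equation*}
exists almost everywhere. On the conservative part, the limit is a Radon--Nikodym derivative on the invariant $\sigma$-algebra \cite{Cha62}. See \cite[Chapter 3]{Kre85} for an account.

Many ergodic theorems have been extended to von Neumann algebras: Birkhoff's theorem by Lance and Yeadon \cite{Lan76,Yea77}, the Dunford--Schwartz theorem by Junge and Xu \cite{JX07,HJX10}, and very recently Akcoglu's theorem \cite{Akc26}, in answer to a question from \cite{HRW23}. See \cite{BHKS25} for recent work on state-preserving actions. There is also a theory of recurrence and transience for quantum Markov operators \cite{FR03,GK12}. However, these limit theorems all concern averages. To our knowledge, no counterpart of the Chacon--Ornstein theorem has been available, not even for automorphisms or for quantum channels on $\IB(\H)$.

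There are several obstacles. Two normal functionals have no quotient. Their natural logarithmic quotient is the relative Hamiltonian $\log h_\psi-\log h_\phi$, but it is not linear in $\psi$, and it is not controlled by the compressions that appear in noncommutative maximal inequalities. The modular group of the denominator $S_n\phi$ changes with $n$ and is unrelated to $T$. Finally, without an invariant state there need not be a normal conditional expectation onto the fixed points that could describe the limit.

In this article, we prove a ratio ergodic theorem for an arbitrary positive contraction $T$ on the predual of a von Neumann algebra. We assume no trace, no invariant state or weight, no recurrence and no complete positivity. If $\psi$ and $\phi$ are faithful and each is dominated by a multiple of the other, then
\begin{equation*}
\log h_{S_n\psi}-\log h_{S_n\phi}
\end{equation*}
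converges strongly along a set of density one, and it converges without exception if $S_n$ is replaced by Abel sums (Theorem \ref{thm:main}). For conservative quantum channels, the limit is the relative Hamiltonian of the restrictions of $\psi$ and $\phi$ to the fixed-point algebra.

Our approach is based on the idea behind Wirth's proof of the de Bruijn identity \cite{Wir25}. He follows a single trajectory, which positivity confines to an order interval on which the gradient of the relative entropy is a bounded operator. He then applies Haagerup's reduction to the functionals on this trajectory instead of the dynamics, so that no compatibility with a modular group is needed. We use this idea for the pair $(S_n\psi,S_n\phi)$, in which the reference functional moves as well. The reduction gives a second-order estimate for optimal hypothesis tests (Proposition \ref{prop:layer}), and a discrete de Bruijn identity (Lemma \ref{lem:deBruijn}) identifies their limit.

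In the last two sections, we study the full sequence. If one compresses to a large projection before dividing, no exceptional times occur (Theorem \ref{thm:pointwise}). This gives a bilateral almost uniform ratio theorem in finite algebras and in $\IB(\H)$, and a version with finite time horizon in general. For the relative Hamiltonians and ergodic $T$, exceptional times are absent in finite algebras (Corollary \ref{cor:finite}), but can occur in every properly infinite one (Theorem \ref{thm:counter}). Convergence in density also appears in Hochman's ratio theorem for group actions \cite{Hoc13}.

\section{Frenkel's formula in finite von Neumann algebras}

In this section, we express the relative entropy through hypothesis tests in the presence of a finite trace. For matrices, the formula is due to Frenkel \cite{Fre23}; see \cite{HT24,Jen24} for the form used here and for infinite-dimensional extensions. We claim no novelty for it, but include a proof.

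Throughout the article, $M$ is a von Neumann algebra and $\phi$ is a faithful normal positive functional on $M$. A \emph{test} is an element $x\in M$ with $0\leq x\leq 1$. If $\eta=\eta_+-\eta_-$ is the Jordan decomposition of a hermitian $\eta\in M_\ast$, then the maximum of $\eta$ over all tests is $\norm{\eta_+}$. It is attained at the support of $\eta_+$, which we denote by $\{\eta>0\}$. The \emph{defect} of a test $x$ is
\begin{equation*}
\df(\eta,x)=\norm{\eta_+}-\eta(x)\geq 0.
\end{equation*}
For a projection $e$ we write $e\eta e=\eta(e\,\cdot\,e)$.

For $\alpha>1$ let $I_\alpha=[\alpha^{-1},\alpha]$, $B_\alpha(\phi)=\{\psi\in M_\ast^+\mid\alpha^{-1}\phi\leq\psi\leq\alpha\phi\}$ and $B(\phi)=\bigcup_\alpha B_\alpha(\phi)$. The set $B(\phi)$ is dense in $M_\ast^+$ \cite[Lemma A.1]{Wir25}. We write $D$ for Araki's relative entropy. For $\psi\in B_\alpha(\phi)$ let
\begin{equation*}
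F(\psi\Vert\phi)=\int_0^\infty\Bigl(\norm{(\psi-\gamma\phi)_+}-\1_{(0,1)}(\gamma)(\psi-\gamma\phi)(1)\Bigr)\dg.
\end{equation*}
The integrand equals $\norm{(\psi-\gamma\phi)_+}$ for $\gamma>1$ and $\norm{(\psi-\gamma\phi)_-}$ for $\gamma<1$. In particular, it vanishes outside $I_\alpha$.

The first lemma takes care of all questions of uniqueness and measurability of optimal tests.

\begin{lemma}\label{lem:unique}
Let $\N\subset M$ be a weak$^\ast$ closed $\ast$-invariant subspace that contains the squares of its self-adjoint elements. Let $\psi,\omega$ be weak$^\ast$ continuous positive functionals on $\N$ with $\omega$ faithful. For all $\gamma>0$ outside a countable set, $\psi-\gamma\omega$ has a unique maximizer $p(\gamma)$ among the tests in $\N$. It is a projection, and $p$ is strongly continuous on the set of these $\gamma$.
\end{lemma}
\begin{proof}
The maximum is a convex function of $\gamma$, hence differentiable outside a countable set. At a point of differentiability, its derivative is $-\omega(x)$ for every maximizer $x$. If $x$ is a maximizer, then so is $x^2$, because $x$ is the midpoint of the tests $x^2$ and $2x-x^2$. Thus $\omega(x-x^2)=0$ and $x$ is a projection. A convex set of projections is a single point. Weak$^\ast$ continuity follows from uniqueness and compactness, and for projections it implies strong continuity.
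\end{proof}

\begin{lemma}\label{lem:inertia}
Let $\tau$ be a faithful normal tracial state on $M$. If $X\in M$ is self-adjoint and $W\in M$ is invertible, then $\tau(\1_{(0,\infty)}(WXW^\ast))=\tau(\1_{(0,\infty)}(X))$.
\end{lemma}
\begin{proof}
The range projection $f$ of $W^\ast\1_{(0,\infty)}(WXW^\ast)$ has the same trace as $\1_{(0,\infty)}(WXW^\ast)$ and satisfies $f\wedge\1_{(-\infty,0]}(X)=0$. This gives one inequality. The other follows by symmetry.
\end{proof}

\begin{proposition}\label{prop:finite}
If $M$ has a faithful normal tracial state $\tau$ and $\psi\in B_\alpha(\phi)$, then
\begin{equation}\label{eq:Frenkel}
F(\psi\Vert\phi)=D(\psi\Vert\phi)-\psi(1)+\phi(1).
\end{equation}
\end{proposition}
\begin{proof}
First assume that the densities $A$ and $B$ of $\psi$ and $\phi$ are bounded and invertible. For $s\geq0$ let $A_s=A+s$, $B_s=B+s$ and $C_s=B_s^{-1/2}A_sB_s^{-1/2}$. Let $f(s)$ and $g(s)$ be the left and right side of \eqref{eq:Frenkel} for the densities $A_s$ and $B_s$.

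For fixed $\gamma$, the function $s\mapsto\tau((A_s-\gamma B_s)_+)$ is Lipschitz. By Lemma \ref{lem:inertia}, its derivative is $(1-\gamma)\tau(\1_{(\gamma,\infty)}(C_s))$ almost everywhere. By Fubini's theorem, $f$ is absolutely continuous and
\begin{equation*}
f'(s)=\int_0^\infty(1-\gamma)\,\tau\bigl(\1_{(\gamma,\infty)}(C_s)-\1_{(0,1)}(\gamma)\bigr)\dg=\tau(\log C_s-C_s+1).
\end{equation*}
On the other hand, $g'(s)=\tau(\log A_s-\log B_s-A_sB_s^{-1}+1)$. The two expressions agree since the Fuglede--Kadison determinant is multiplicative. As $s\to\infty$, we have $g(s)\to0$ by Taylor expansion. Also $f(s)\to0$, because its integrand is bounded by $\norm A+\norm B$ and supported in an interval of length $O(1/s)$ around $1$. Hence $f(0)=g(0)$.

In general, approximate $\psi-\alpha^{-1}\phi$ and $\alpha\phi-\psi$ in norm by positive functionals with bounded invertible densities. This yields $\phi_j\to\phi$ and $\psi_j\to\psi$ as in the first part with $\psi_j\in B_\alpha(\phi_j)$. The left side of \eqref{eq:Frenkel} converges by dominated convergence, and the right side converges by \cite[Theorem 3.7 (2)]{Ara77}.
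\end{proof}

\section{Haagerup reduction and main result}

In this section, we pass to general von Neumann algebras and prove the ratio ergodic theorem for relative Hamiltonians.

We write $h_\psi$ for the density of $\psi\in M_\ast$ in Haagerup's space $L^1(M)$, see \cite{Ter81}. If $\psi\in B_\alpha(\phi)$, the \emph{relative Hamiltonian} $k(\psi,\phi)=\log h_\psi-\log h_\phi$ belongs to $M$, has norm at most $\log\alpha$ and satisfies
\begin{equation}\label{eq:chain}
D(\omega\Vert\phi)=D(\omega\Vert\psi)+\omega(k(\psi,\phi))
\end{equation}
for $\omega\in M_\ast^+$ \cite{Ara73}, \cite[Theorem B.1]{Hia18}. It is increasing in $\psi$ and decreasing in $\phi$. Moreover, the Connes cocycle $t\mapsto h_\psi^{it}h_\phi^{-it}$ extends analytically to $\abs{\operatorname{Im}t}<1/2$ with norm at most $\alpha^{1/2}$ \cite[Theorem VIII.3.17]{Tak03}, and its derivative at $0$ is $ik(\psi,\phi)$.

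For matrices, part (a) of the next result is the operator layer cake theorem of Cheng and Liu \cite{CL25}.

\begin{proposition}\label{prop:layer}
Let $\psi\in B(\phi)$ and $p(\gamma)=\{\psi-\gamma\phi>0\}$.
\begin{itemize}
\item[(a)] We have $k(\psi,\phi)=\int_0^\infty(p(\gamma)-\1_{(0,1)}(\gamma))\dg$.
\item[(b)] If $0\leq\omega\leq\psi/L$ and $\abs t\leq L/2$, then
\begin{equation*}
\int_0^\infty\df(\psi+t\omega-\gamma\phi,p(\gamma))\dg\leq\frac{2t^2}{L}\norm\omega.
\end{equation*}
\end{itemize}
\end{proposition}
\begin{proof}
We first show that \eqref{eq:Frenkel} holds in $M$, following the reduction in \cite[Section 2]{Wir25}. By \cite[Theorem 2.1]{HJX10}, there are a von Neumann algebra $\tilde M\supset M$, a faithful normal conditional expectation $E\colon\tilde M\to M$ and increasing finite subalgebras $M_j\subset\tilde M$ with weak$^\ast$ dense union. For $\eta\in M_\ast$ let $\eta^j=\eta\circ E|_{M_j}$. Then $D(\psi^j\Vert\phi^j)\nearrow D(\psi\Vert\phi)$ by \cite[Lemmas 2.3 and 2.4]{Wir25}. By Kaplansky's density theorem, $\norm{(\eta^j)_+}\nearrow\norm{\eta_+}$ for hermitian $\eta$, so that $F(\psi^j\Vert\phi^j)\nearrow F(\psi\Vert\phi)$. Thus \eqref{eq:Frenkel} follows from Proposition \ref{prop:finite}.

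Let $K$ be the integral in (a), and let $\omega$ and $t$ be as in (b). By the definition of $F$, followed by \eqref{eq:Frenkel} and \eqref{eq:chain},
\begin{align*}
0\leq\int_0^\infty\df(\psi+t\omega-\gamma\phi,p(\gamma))\dg
&=F(\psi+t\omega\Vert\phi)-F(\psi\Vert\phi)-t\omega(K)\\
&=F(\psi+t\omega\Vert\psi)+t\omega(k(\psi,\phi)-K).
\end{align*}
The integrand of $F(\psi+t\omega\Vert\psi)$ is at most $\abs t\norm\omega$ and vanishes unless $\gamma$ lies between $1$ and $1+t/L$. Hence $F(\psi+t\omega\Vert\psi)\leq2t^2\norm\omega/L$. Letting $t\to0$ from both sides gives $\omega(k(\psi,\phi)-K)=0$. This applies to all $\omega\in B(\phi)$, which proves (a) and then (b).
\end{proof}

As a consequence, tests with bounded defect are close to the optimal ones, as seen by a functional that is small compared to $\psi$.

\begin{lemma}\label{lem:stability}
Let $\psi\in B_\alpha(\phi)$, $p(\gamma)=\{\psi-\gamma\phi>0\}$, and let $x(\gamma)$, $\gamma\in I_\alpha$, be a weak$^\ast$ measurable family of tests with $\df(\psi-\gamma\phi,x(\gamma))\leq C$. If $\omega\in M_\ast^+$ with $\norm\omega\leq1$, $L\geq4$ and $\delta=\norm{(\omega-\psi/L)_+}$, then
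\begin{equation*}
\int_{I_\alpha}\abs{\omega(x(\gamma)-p(\gamma))}\dg\leq\frac{2C\log\alpha+4}{\sqrt L}+4\sqrt\delta\log\alpha.
\end{equation*}
\end{lemma}
\begin{proof}
First assume $\omega\leq\psi/L$. For real $t$ we have
\begin{equation*}
t\omega(x(\gamma)-p(\gamma))\leq\df(\psi+t\omega-\gamma\phi,p(\gamma))+\df(\psi-\gamma\phi,x(\gamma)).
\end{equation*}
We use this for $t=\pm\sqrt L$, integrate and apply Proposition \ref{prop:layer} (b). This gives the bound $(2C\log\alpha+4)/\sqrt L$.

The general case follows by an argument of Datta and Renner \cite{DR09}. Let $\theta=\psi/L$ and $\chi=(\omega-\theta)_+$, so that $\omega\leq\theta+\chi$. There is a contraction $g\in M$ with $h_\theta^{1/2}=gh_{\theta+\chi}^{1/2}$. The functional $\omega'$ with density $gh_\omega g^\ast$ satisfies $\omega'\leq\theta$ and $\norm{\omega'}\leq1$. By the Powers--St\o rmer inequality,
\begin{equation*}
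\norm{(1-g)h_\omega^{1/2}}_2^2\leq\norm{h_{\theta+\chi}^{1/2}-h_\theta^{1/2}}_2^2\leq\delta.
\end{equation*}
Hence $\norm{\omega-\omega'}\leq2\sqrt\delta$, and we can apply the first part to $\omega'$.
\end{proof}

From now on, $T$ is a positive contraction on $M_\ast$ and $P=T^\ast$. Thus $P$ is a normal positive map on $M$ with $P1\leq1$. For $n\geq0$ and $0<\lambda<1$ let
\begin{equation*}
S_n=\sum_{j=0}^{n-1}T^j,\qquad G_\lambda=\sum_{j=0}^\infty\lambda^jT^j.
\end{equation*}
If $\psi\in B_\alpha(\phi)$, then $S_n\psi\in B_\alpha(S_n\phi)$ for $n\geq1$ and $G_\lambda\psi\in B_\alpha(G_\lambda\phi)$.

The next identity takes the place of the de Bruijn identity. For $\zeta=\psi-\gamma\phi$, it is the contribution of the level $\gamma$ to the increment of the relative entropy along $(S_n\psi,S_n\phi)$, and the defect term is the entropy production.

\begin{lemma}\label{lem:deBruijn}
If $\zeta\in M_\ast$ is hermitian and $q_n=\{S_n\zeta>0\}$, then
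\begin{equation*}
\norm{(S_n\zeta)_+}-\norm{(S_{n-1}\zeta)_+}=\zeta(q_n)-\df(S_{n-1}\zeta,Pq_n).
\end{equation*}
In particular, if $u$ is a test with $Pu=u$, then $\frac1N\sum_{n=1}^N\zeta(q_n)\geq\zeta(u)$ for all $N$. Likewise, $\zeta(\{G_\lambda\zeta>0\})\geq\zeta(u)$.
\end{lemma}
\begin{proof}
Evaluate $S_n\zeta=\zeta+TS_{n-1}\zeta$ at $q_n$. Summation gives $\sum_{n=1}^N\zeta(q_n)\geq\norm{(S_N\zeta)_+}\geq S_N\zeta(u)=N\zeta(u)$. In the same way, $G_\lambda\zeta=\zeta+\lambda TG_\lambda\zeta$ gives $\zeta(\{G_\lambda\zeta>0\})\geq(1-\lambda)\norm{(G_\lambda\zeta)_+}\geq\zeta(u)$.
\end{proof}

To describe the limit, we need the Hopf decomposition. Let
\begin{equation*}
\Z=\Bigl\{z\in M_+\Bigm|\sup_nS_n\phi(z)<\infty\Bigr\}.
\end{equation*}
Let $d$ be the supremum of the supports of the elements of $\Z$, and let $c=1-d$. Since $\Z$ is a convex cone that is stable under suitably weighted countable sums, some $z\in\Z$ has support $d$. Define $Q\colon cMc\to cMc$ by $Qx=cP(x)c$, and let $\N=\{x\in cMc\mid Qx=x\}$. We call $T$ \emph{conservative} if $c=1$, and \emph{ergodic} if in addition $\N=\IC1$. The following facts are proved in the appendix.

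\begin{lemma}\label{lem:Hopf}
\leavevmode
\begin{itemize}
\item[(a)] We have $P(dMd)\subset dMd$. Hence $T(cM_\ast c)\subset cM_\ast c$ and $cP(x)c=Q(cxc)$ for $x\in M$.
\item[(b)] If $x\in cMc$ is self-adjoint and $Qx\geq x$, then $x\in\N$. The space $\N$ contains $c$ and the squares of its self-adjoint elements.
\item[(c)] For positive $x\in\N$, the sequence $(P^nx)_{n\geq0}$ increases to a limit $Hx\in x+dMd$. This defines a weak$^\ast$ continuous positive linear map $H\colon\N\to M$.
\item[(d)] There is a test $y_0$ with support $d$ such that $P^ny_0\searrow0$.
\item[(e)] Every $u\in M$ with $Pu=u$ commutes with $c$.
\item[(f)] If $\omega\in cM_\ast^+c$ and $t>0$, then $\norm{(\omega-tS_n\phi)_+}\to0$.
\end{itemize}
\end{lemma}

On the dissipative part, the ratio theorem is a matter of monotone convergence.

\begin{lemma}\label{lem:dissipative}
If $\psi\in B(\phi)$, then $k(S_n\psi,S_n\phi)d$ converges strongly as $n\to\infty$, and $k(G_\lambda\psi,G_\lambda\phi)d$ converges strongly to the same limit as $\lambda\nearrow1$.
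\end{lemma}
\begin{proof}
The operators $h_n=h_{S_n\phi}$ are non-singular positive self-adjoint operators on the Hilbert space of the crossed product, and their quadratic forms increase. Let $\K$ be the closure of the space of vectors on which these forms stay bounded. By the monotone convergence theorem for forms \cite{Sim78}, there is a non-singular positive self-adjoint operator $a$ on $\K$ such that $(1+h_n)^{-1}\to(1+a)^{-1}\oplus0$ strongly. Thus $h_n^{it}\xi\to a^{it}\xi$ for $\xi\in\K$. Since $\psi\in B(\phi)$, the same holds for $h_{S_n\psi}$ with the same space $\K$. Hence $h_{S_n\psi}^{it}h_{S_n\phi}^{-it}$ converges strongly on $\K$.

Let $z\in\Z$ have support $d$. The sequence $z^{1/2}h_nz^{1/2}$ is increasing and bounded in $L^1(M)$, hence dominated by its limit $h\in L^1(M)$. Therefore $z^{1/2}\operatorname{dom}(h^{1/2})\subset\K$, and $\K$ contains the range of $d$. The cocycles are analytic and uniformly bounded in a strip, so by Vitali's theorem their derivatives at $0$ converge on $\K$. The forms of $h_{G_\lambda\phi}$ and $h_{G_\lambda\psi}$ increase to the same limit forms, which gives the second claim.
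\end{proof}

\begin{theorem}[Ratio ergodic theorem]\label{thm:main}
Let $M$ be a von Neumann algebra, $\phi$ a faithful normal positive functional on $M$, $\psi\in B(\phi)$ and $T$ a positive contraction on $M_\ast$. There is a self-adjoint $k_\infty\in M$ with the following properties.
\begin{itemize}
\item[(a)] We have
\begin{equation*}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\phi\bigl(\abs{k(S_n\psi,S_n\phi)-k_\infty}^2\bigr)=0.
\end{equation*}
In particular, $k(S_n\psi,S_n\phi)\to k_\infty$ strongly along a set of density one.
\item[(b)] We have $k(G_\lambda\psi,G_\lambda\phi)\to k_\infty$ strongly as $\lambda\nearrow1$.
\item[(c)] If $p(\gamma)$ maximizes $(\psi-\gamma\phi)\circ H$ among the tests in $\N$, then
\begin{equation*}
k_\infty c=\int_0^\infty\bigl(p(\gamma)-\1_{(0,1)}(\gamma)c\bigr)\dg.
\end{equation*}
If $P$ is $2$-positive, then $\N$ is a von Neumann algebra and $k_\infty c=k(\psi\circ H,\phi\circ H)$. If $T$ is ergodic, then $k_\infty=\log(\psi(1)/\phi(1))$.
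\end{itemize}
\end{theorem}
\begin{proof}
Let $\psi\in B_\alpha(\phi)$, $\eta_\gamma=\psi-\gamma\phi$ and $p_n(\gamma)=\{S_n\eta_\gamma>0\}$. The functional $\phi\circ H$ is faithful on $\N$ because $Hx\geq x$ for $x\geq0$. We only consider $\gamma\in I_\alpha$ for which $p(\gamma)$ is unique. By Lemma \ref{lem:unique}, this excludes a countable set.

We first observe that if $u$ maximizes $\eta_\gamma$ among the $P$-invariant tests, then
\begin{equation}\label{eq:maximizer}
cuc=p(\gamma).
\end{equation}
Indeed, $cuc\in\N$ and $u=cuc+dud$ by Lemma \ref{lem:Hopf} (a) and (e). For every test $x\in\N$, the element $u-H(cuc)+Hx=\lim_nP^n(dud+x)$ is an invariant test. Hence $\eta_\gamma(Hx)\leq\eta_\gamma(H(cuc))$.

Next we replace $p_n(\gamma)$ by almost invariant tests. For $m\geq1$ let $\zeta_\gamma^m=\frac1mS_m\eta_\gamma$ and
\begin{equation*}
x_n^m(\gamma)=\frac1m\sum_{j=0}^{m-1}P^j\{S_n\zeta_\gamma^m>0\}.
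\end{equation*}
Then $S_n\eta_\gamma(x_n^m(\gamma))=\norm{(S_n\zeta^m_\gamma)_+}$. The identity $(T^j-1)S_n=(T^n-1)S_j$ shows that $\norm{S_n\zeta^m_\gamma-S_n\eta_\gamma}\leq m\norm{\eta_\gamma}$. Thus
\begin{equation*}
\df(S_n\eta_\gamma,x_n^m(\gamma))\leq m(\norm\psi+\alpha\norm\phi)
\end{equation*}
for all $n$. Let $\omega\in cM_\ast^+c$. By Lemma \ref{lem:Hopf} (f), $\norm{(\omega-S_n\psi/L)_+}\to0$ for every $L$. Lemma \ref{lem:stability}, applied to the pair $(S_n\psi,S_n\phi)$, therefore gives for fixed $m$
\begin{equation}\label{eq:close}
\lim_{n\to\infty}\int_{I_\alpha}\abs{\omega(x_n^m(\gamma)-p_n(\gamma))}\dg=0.
\end{equation}

Let $\bar x_N^m$ and $\bar p_N$ be the averages of $x_n^m$ and $p_n$ over $1\leq n\leq N$. We have $\norm{P\bar x_N^m(\gamma)-\bar x_N^m(\gamma)}\leq2/m$. Moreover, Lemma \ref{lem:deBruijn} for $\zeta_\gamma^m$ shows that
\begin{equation*}
\eta_\gamma(\bar x_N^m(\gamma))\geq\zeta_\gamma^m(u)=\eta_\gamma(u)
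\end{equation*}
for every invariant test $u$. So for any choice of integers $N_m$, every weak$^\ast$ cluster point of $(\bar x_{N_m}^m(\gamma))_m$ maximizes $\eta_\gamma$ among the invariant tests. By \eqref{eq:maximizer},
\begin{equation*}
\lim_{m\to\infty}\sup_N\abs{\omega(\bar x_N^m(\gamma)-p(\gamma))}=0.
\end{equation*}
Together with \eqref{eq:close} and dominated convergence, this yields
\begin{equation}\label{eq:weak}
\lim_{N\to\infty}\int_{I_\alpha}\abs{\omega(\bar p_N(\gamma)-p(\gamma))}\dg=0.
\end{equation}
By linearity and approximation with step functions, \eqref{eq:weak} remains true if $\omega$ is replaced by a bounded Bochner measurable family $(\omega_\gamma)$ in $cM_\ast c$. We choose
\begin{equation*}
\omega_\gamma(x)=\phi\bigl(cxc-cxp(\gamma)-p(\gamma)xc\bigr),
\end{equation*}
which is norm continuous in $\gamma$ by Lemma \ref{lem:unique}. Since $p_n(\gamma)$ and $p(\gamma)\leq c$ are projections, $\omega_\gamma(p_n(\gamma)-p(\gamma))=\phi(\abs{p_n(\gamma)c-p(\gamma)}^2)$. Hence
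\begin{equation*}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\int_{I_\alpha}\phi\bigl(\abs{p_n(\gamma)c-p(\gamma)}^2\bigr)\dg=0.
\end{equation*}

Let $k_c$ be the integral in (c). By Proposition \ref{prop:layer} (a) and the Cauchy--Schwarz inequality, the averages of $\phi(\abs{k(S_n\psi,S_n\phi)c-k_c}^2)$ tend to zero. Let $k_\infty$ be the sum of $k_c$ and the limit from Lemma \ref{lem:dissipative}. Then the first assertion of (a) holds. The second one follows from the Koopman--von Neumann lemma, because $\norm{k(S_n\psi,S_n\phi)}\leq\log\alpha$ and $\phi$ is faithful. In particular, $k_\infty$ is self-adjoint.

For (b), fix a sequence $\lambda_n\nearrow1$ and repeat the argument with $G_{\lambda_n}$ in place of $S_n$. We have $\norm{(T^j-1)G_\lambda}\leq2j$, so the defects obey the same bound. Lemma \ref{lem:Hopf} (f) applies since $G_\lambda\phi\geq\lambda^lS_l\phi$ for all $l$. Finally, the last inequality of Lemma \ref{lem:deBruijn} holds for each $\lambda$, so no average over $n$ is taken.

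If $P$ is $2$-positive and $x\in\N$, then $Q(x^\ast x)\geq x^\ast x$, so that $x^\ast x\in\N$ by Lemma \ref{lem:Hopf} (b). Thus $\N$ is a von Neumann algebra, and Proposition \ref{prop:layer} (a) for $\N$ identifies $k_c$. If $T$ is ergodic, then $p(\gamma)$ is $1$ for $\gamma<\psi(1)/\phi(1)$ and $0$ for $\gamma>\psi(1)/\phi(1)$.
\end{proof}

\begin{corollary}
Let $(P_t)$ be a quantum Markov semigroup on $M$ with $P_{t\ast}=e^{-t\L_\ast}$, and let $\psi\in B(\phi)$. Then $k((r+\L_\ast)^{-1}\psi,(r+\L_\ast)^{-1}\phi)$ converges strongly as $r\searrow0$.
\end{corollary}
\begin{proof}
If $T=(1+\L_\ast)^{-1}$, then $T\phi$ is faithful and $(r+\L_\ast)^{-1}=G_{1-r}T$. Apply Theorem \ref{thm:main} (b) to $T\psi$ and $T\phi$.
\end{proof}

\section{Pointwise convergence through a maximal lemma}

So far we have compared $S_n\psi$ and $S_n\phi$ on the whole algebra. In this section, we compare their compressions to a large projection. This needs neither an order relation between the functionals nor exceptional times. The maximal lemma is an adaptation of Yeadon's variational argument \cite{Yea77}, and the subsequent use of a cone of coboundaries goes back to the filling scheme \cite{Nev79}.

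We keep the notation of the previous section and let $y=Hc+y_0$. By Lemma \ref{lem:Hopf}, the element $y$ has support $1$ and satisfies $Py\leq y\leq2$ and $y=c+dyd$. Moreover,
\begin{equation*}
g_l=P^l(dyd)=Hc-P^lc+P^ly_0\searrow0.
\end{equation*}

\begin{lemma}\label{lem:maximal}
For every $\epsilon>0$ there is $\delta>0$ with the following property. If $\chi\in M_\ast^+$ with $\chi(y)\leq\delta$ and $N\geq1$, then there is a projection $e$ with $\phi(1-e)\leq\epsilon$ and
\begin{equation*}
e(S_n\chi)e\leq e(S_n\phi)e\qquad\text{for }1\leq n\leq N.
\end{equation*}
If $M=\IB(\H)$, then $e$ can be chosen independently of $N$.
\end{lemma}
\begin{proof}
Let $\zeta=\chi-\phi$. Choose $x_1,\dots,x_N\geq0$ with $\sum_nx_n\leq y$ such that $V=\sum_nS_n\zeta(x_n)$ is maximal. Let $b=y-\sum_nx_n$, and let $e=s(b)$ be its support. By maximality, $S_n\zeta(x)\leq0$ whenever $0\leq x\leq b$ and $n\leq N$. Hence $e(S_n\zeta)e\leq0$. The tuple $(Px_2,\dots,Px_N,0)$ is also admissible, so that
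\begin{equation*}
V=\zeta(y-b)+\sum_{n=2}^NS_{n-1}\zeta(Px_n)\leq\zeta(y-b)+V.
\end{equation*}
Thus $\phi(y-b)\leq\chi(y)\leq\delta$.

If $0\leq b_j\leq y$ and $\phi(y-b_j)\to0$, then $(1-s(b_j))y=(1-s(b_j))(y-b_j)\to0$ strongly. As $y$ has dense range, $s(b_j)\to1$ strongly. This gives the required $\delta$.

If $M=\IB(\H)$, let $a$ be a weak$^\ast$ cluster point of the projections $e_N$ as $N\to\infty$. The density of $S_n\zeta$ is compact, so $e_N(S_n\zeta)e_N\leq0$ passes to the limit and gives $S_n\zeta(a\,\cdot\,a)\leq0$ for all $n$. We can take $e=s(a)\geq a$.
\end{proof}

\begin{lemma}\label{lem:domination}
Let $\eta\in M_\ast$ be hermitian with $\eta\circ H=0$. For every $\delta>0$ there are $m_0$ and $\chi\in M_\ast^+$ with $\chi(y)\leq\delta$ such that
\begin{equation*}
\pm(S_n\eta-S_m\eta)\leq S_n\chi\qquad\text{for }n\geq m\geq m_0.
\end{equation*}
If $T$ is conservative, then also $\pm S_n\eta\leq S_n\chi$ for $n\geq m_0$.
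\end{lemma}
\begin{proof}
Let $\theta=\eta_++\eta_-$ and $t>0$. Choose $l$ with $(1+1/t)\theta(g_l)<t$. In the conservative case $g_0=0$, and we take $l=0$. Let $\eta'=c(T^l\eta)c$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\pm(T^l\eta-\eta')\leq\chi_1:=t\,c(T^l\theta)c+(1+1/t)\,d(T^l\theta)d,
\end{equation*}
and $\chi_1(y)\leq t(\norm\eta+1)$. If $x\in\N$ is a test, then $0\leq Hx-P^lx\leq Hc-P^lc\leq g_l$. Hence $\abs{\eta'(x)}=\abs{\eta(P^lx-Hx)}\leq\theta(g_l)$.

Consider the cone $\{\omega-T\omega-\omega'\mid\omega,\omega'\in cM_\ast^+c\}$ in the hermitian part of $cM_\ast c$. Its polar consists of the positive $x\in cMc$ with $Qx\geq x$, and these belong to $\N$. By the Hahn--Banach theorem, $\eta'$ and $-\eta'$ have distance at most $\theta(g_l)<t$ from the cone. So there are $\omega_\pm,\chi_\pm\in cM_\ast^+c$ with $\norm{\chi_\pm}<t$ and $\pm\eta'\leq\omega_\pm-T\omega_\pm+\chi_\pm$. It follows that $\pm S_j\eta'\leq\omega_\pm+S_j\chi_\pm$ for all $j$.

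By Lemma \ref{lem:Hopf} (f), there are $m_0>l$ and $\chi_2\in M_\ast^+$ with $\norm{\chi_2}\leq t$ and $\omega_++\omega_-\leq tS_{m_0}\phi+\chi_2$. For $n\geq m_0$ we obtain
\begin{equation*}
\pm(S_n\eta-S_l\eta)=\pm S_{n-l}T^l\eta\leq S_n\chi_0,\qquad\chi_0=\chi_1+\chi_++\chi_-+\chi_2+t\phi.
\end{equation*}
Since $\chi_0(y)=O(t)$, both claims hold with $\chi=2\chi_0$ for small $t$.
\end{proof}

\begin{theorem}[Ratio ergodic theorem -- pointwise form]\label{thm:pointwise}
Let $T$ be a positive contraction on $M_\ast$, let $\eta\in M_\ast$ be hermitian with $\eta\circ H=0$, and let $\epsilon>0$.
\begin{itemize}
\item[(a)] There is $m_0$ such that for every $N$ there is a projection $e$ with $\phi(1-e)\leq\epsilon$ and
\begin{equation*}
\pm e(S_n\eta-S_m\eta)e\leq\epsilon\,e(S_n\phi)e\qquad\text{for }m_0\leq m\leq n\leq N.
\end{equation*}
\item[(b)] If $M$ is finite or $M=\IB(\H)$, there is a projection $e$ with $\phi(1-e)\leq\epsilon$ such that for every $\epsilon'>0$ and all sufficiently large $m$,
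\begin{equation*}
\pm e(S_n\eta-S_m\eta)e\leq\epsilon'\,e(S_n\phi)e\qquad\text{for all }n\geq m.
\end{equation*}
\end{itemize}
If $T$ is conservative, both statements also hold without the term $S_m\eta$.
\end{theorem}
\begin{proof}
Let $\delta$ be as in Lemma \ref{lem:maximal}. For (a), take $\chi$ from Lemma \ref{lem:domination} with $\chi(y)\leq\epsilon\delta$ and apply Lemma \ref{lem:maximal} to $\chi/\epsilon$. For $M=\IB(\H)$, take $\chi_j$ from Lemma \ref{lem:domination} with $\chi_j(y)\leq4^{-j}\delta$ and apply Lemma \ref{lem:maximal} to $\sum_{j\geq1}2^j\chi_j$.

Now let $M$ be finite with faithful normal tracial state $\tau$. For projections $f_j$, we have $\phi(f_j)\to0$ if and only if $\tau(f_j)\to0$. Let $(\epsilon_j)$ be a positive summable sequence. By (a), there are $m_1<m_2<\dots$ and projections $e_j$ with $\tau(1-e_j)\leq\epsilon_j$ such that the inequality in (a) holds with $e_j$ and $\epsilon_j$ for $m_j\leq m\leq n\leq m_{j+1}$. Let $e=\bigwedge_je_j$. Then $\tau(1-e)\leq\sum_j\epsilon_j$, so $\phi(1-e)\leq\epsilon$ if this sum is small. Adding the inequalities gives (b) for $m\geq m_j$ with $\epsilon'=\sum_{i\geq j}\epsilon_i$. The conservative case follows in the same way from the last part of Lemma \ref{lem:domination}.
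\end{proof}

\begin{remark}
If $T$ is ergodic and $\psi\in M_\ast^+$ is arbitrary, then (b) for $\eta=\psi-\frac{\psi(1)}{\phi(1)}\phi$ says that
\begin{equation*}
\sup_{0\neq x\in eM_+e}\,\Bigl\lvert\frac{S_n\psi(x)}{S_n\phi(x)}-\frac{\psi(1)}{\phi(1)}\Bigr\rvert\to0.
\end{equation*}
We do not know whether (b) holds in every von Neumann algebra.
\end{remark}

\begin{remark}
For commutative $M$, the theorem says that $S_n\eta/S_n\phi$ converges almost everywhere, with limit zero on $c$. Given $\psi\in M_\ast^+$, choose $\phi'\in cM_\ast^+c$ with $\phi'\circ H=\phi\circ H$, and let $a$ be the Radon--Nikodym derivative of $\psi\circ H$ with respect to $\phi\circ H$. Then $S_n(a\phi')=aS_n\phi'$. Taking $\eta=\phi-\phi'$ and $\eta=\psi-a\phi'$ recovers the theorem of Chacon and Ornstein stated in the introduction, together with the limit $a$ on $c$.
\end{remark}

\begin{corollary}\label{cor:finite}
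If $M$ is finite, $T$ is ergodic and $\psi\in B(\phi)$, then $k(S_n\psi,S_n\phi)\to\log(\psi(1)/\phi(1))$ strongly along the full sequence.
\end{corollary}
\begin{proof}
Let $r=\psi(1)/\phi(1)$, let $e$ be as in Theorem \ref{thm:pointwise} (b) for $\eta=\psi-r\phi$, and let $p_n(\gamma)=\{S_n(\psi-\gamma\phi)>0\}$. If $\gamma>r$ and $n$ is large, then $eS_n(\psi-\gamma\phi)e\leq0$. Hence $p_n(\gamma)\wedge e=0$ and $\tau(p_n(\gamma))\leq\tau(1-e)$. If $\gamma<r$ and $n$ is large, then $eS_n(\psi-\gamma\phi)e\geq\frac{r-\gamma}2e\phi e$, which gives $\tau(1-p_n(\gamma))\leq\tau(1-e)$. Since $\tau(1-e)$ is arbitrarily small, the claim follows from Proposition \ref{prop:layer} (a).
\end{proof}

\section{Exceptional times in infinite von Neumann algebras}

In this section, we show that the exceptional set in Theorem \ref{thm:main} (a) cannot be removed. We first build a finite-dimensional semigroup for which a perturbation of small trace has a large effect at one particular time. The perturbation sits at the root of a binary tree and is carried to the leaves along a path that depends on the position of a sliding window.

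\begin{lemma}\label{lem:block}
There is $\kappa\in(0,1)$ such that for every $\epsilon>0$ there are a finite-dimensional Hilbert space $K$, a unit vector $\xi\in K$, a positive definite density matrix $\sigma$, a matrix $0\leq\chi\leq\sigma$ and a semigroup $(e^{sL})$ of unital trace-preserving completely positive maps on $\IB(K)$ with the following properties:
\begin{itemize}
\item $\langle\xi,\sigma\xi\rangle\geq1-\epsilon$ and $\tr\chi\leq\epsilon$,
\item $e^{sL}$ converges to the completely depolarizing channel as $s\to\infty$,
\item $R=\int_0^1e^{sL}\,ds$ satisfies $\tr\bigl(\sigma(\log R(\sigma+\chi)-\log R\sigma)\bigr)>\kappa$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a large integer $J$. Let $V$ be the Hilbert space with orthonormal basis $(e_I)$, indexed by the dyadic intervals $I\subset[0,1)$ of length at least $2^{-J}$. An interval of length $2^{h-J}$ has \emph{height} $h$. We write $I(x)$ for the interval of height $0$ that contains $x$. If $I$ has height $h<J$ and parent $\hat I$, let
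\begin{equation*}
w_I=(3/2)^{h/2}\bigl(e_I-(5/4)^{1/2}e_{\hat I}\bigr).
\end{equation*}
Further let $w=(5/4)^{J/2}e_{[0,1)}$. Define a finitely supported function $a\colon[0,2)\to\IB(V)_+$ as follows. Put $a(1)=ww^\ast$. If $t$ is the midpoint of an interval with left half $I$ and right half $I'$, both of height at least $0$, put $a(t)=w_Iw_I^\ast$ and $a(1+t)=w_{I'}w_{I'}^\ast$. For $x\in(0,1)\setminus2^{-J}\IZ$ let
\begin{equation*}
\Phi(x)=1+2^J\int_x^1e_{I(t)}e_{I(t)}^\ast\,dt+\sum_{x<t<x+1}a(t).
\end{equation*}
We claim that
\begin{equation}\label{eq:leaf}
\bigl\langle e_{I(x)},\bigl(\log(\Phi(x)+ww^\ast)-\log\Phi(x)\bigr)e_{I(x)}\bigr\rangle\geq\kappa_0:=e^{-140}/140.
\end{equation}

Let $I_0\subset\dots\subset I_J$ be the intervals that contain $x$, and write $e_h=e_{I_h}$. Of the two halves of $I_{h+1}$, only $I_h$ contributes to the sum in $\Phi(x)$. Hence the span of $e_0,\dots,e_J$ reduces $\Phi(x)$. On this span, $\Phi(x)=A+B$ with $B$ diagonal, $1\leq B\leq2$, and with the tridiagonal matrix $A=ww^\ast+\sum_{h<J}w_{I_h}w_{I_h}^\ast$. The basis dual to $w_{I_0},\dots,w_{I_{J-1}},w$ is
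\begin{equation*}
v_h=(2/3)^{h/2}\sum_{j=0}^h(5/4)^{(h-j)/2}e_j\quad(h<J),\qquad v_J=\sum_{j=0}^J(5/4)^{-j/2}e_j,
\end{equation*}
and $A^{-1}=\sum_hv_hv_h^\ast$. Thus $\langle e_0,A^{-1}w\rangle=1$ and $\tr A^{-1}\leq5\sum_{h\geq0}(5/6)^h+5=35$. Up to sign, the corner entry of the inverse of a tridiagonal matrix is the product of the superdiagonal entries divided by the determinant. For $s\geq0$ this gives
\begin{equation*}
\abs{\langle e_0,(A+B+s)^{-1}w\rangle}=\frac{\det A}{\det(A+B+s)}\geq e^{-\tr(A^{-1}(B+s))}\geq e^{-35(2+s)}.
\end{equation*}
As $ww^\ast\leq A$, the left side of \eqref{eq:leaf} equals
\begin{equation*}
\int_0^\infty\frac{\abs{\langle e_0,(A+B+s)^{-1}w\rangle}^2}{1+\langle w,(A+B+s)^{-1}w\rangle}\,ds\geq\frac12\int_0^\infty e^{-70(2+s)}\,ds=\kappa_0.
\end{equation*}

Next we realize the window $(x,x+1)$ by a semigroup. Let $m$ be a multiple of $2^J$, and let $\mathcal A$ be the algebra of $\IB(V)$-valued functions on the cyclic group $\frac1m\IZ/2\IZ$, acting on $K_0=\IC^{2m}\otimes V$. Define $f,g\in\mathcal A$ by
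\begin{equation*}
f(x)=1+2^J\1_{[0,1)}(x)e_{I(x)}e_{I(x)}^\ast+ma(x),\qquad g(x)=m\1_{\{1\}}(x)ww^\ast.
\end{equation*}
The number $Z=\frac1m\sum_x\tr f(x)$ does not depend on $m$, and
\begin{equation*}
2^J\leq Z\leq2^{J+2}+2^J+\frac94\sum_{h<J}2^{J-h}(3/2)^h+(5/4)^J\leq15\cdot2^J.
\end{equation*}
Let $\sigma_0=f/(mZ)$ and $\chi_0=g/(mZ)$. Then $\sigma_0$ is a density matrix, $0\leq\chi_0\leq\sigma_0$ and $\tr\chi_0\leq(5/8)^J$, which is less than $\epsilon$ for large $J$.

Let $U$ be the unitary with $(UfU^\ast)(x)=f(x+1/m)$ for all $f\in\mathcal A$, and let $L_0=m(\operatorname{Ad}U-1)$ and $R_0=\int_0^1e^{sL_0}\,ds$. Then $R_0f(x)=\frac1m\sum_{j\geq0}\pi_jf(x+j/m)$, where $\pi_j$ is the probability that a Poisson variable with mean $m$ exceeds $j$. Suppose that $m\to\infty$ and that grid points $x_m$ converge to $x\in(0,1)\setminus2^{-J}\IZ$. By the concentration of the Poisson distribution, $R_0f(x_m)\to\Phi(x)$ and $R_0g(x_m)\to ww^\ast$. Let $k_0=\log R_0(f+g)-\log R_0f\geq0$. By \eqref{eq:leaf} and Fatou's lemma,
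\begin{equation*}
\tr(\sigma_0k_0)\geq\frac{2^J}{mZ}\sum_{x\in[0,1)}\langle e_{I(x)},k_0(x)e_{I(x)}\rangle>\kappa:=\frac{\kappa_0}{20}
\end{equation*}
for large $m$. Fix such an $m$.

Finally, we make the state almost pure. Let $K=K_0\otimes K_0$, let $E$ be the trace-preserving conditional expectation onto $\mathcal A\otimes1$, and let $E_0$ be the completely depolarizing channel. Let $\xi$ be a purification of the normalization of $\sigma_0-\chi_0$. For $r>1$ put $\chi=\chi_0\otimes1/\dim K_0$ and
\begin{align*}
\sigma&=\chi+(1-\tr\chi)\bigl((1-r^{-1})\xi\xi^\ast+r^{-1}E_0(\xi\xi^\ast)\bigr),\\
L&=L_0\otimes\mathrm{id}+r(E-1)+r^{-1}(E_0-1).
\end{align*}
The three summands of $L$ commute. Hence $e^{sL}\to E_0$ as $s\to\infty$, and $R\to(R_0\otimes\mathrm{id})E$ as $r\to\infty$. Moreover, $E\sigma\to\sigma_0\otimes1/\dim K_0$. Therefore $\log R(\sigma+\chi)-\log R\sigma\to k_0\otimes1$, and all claims hold for large $r$.
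\end{proof}

\begin{theorem}\label{thm:counter}
On the predual of every $\sigma$-finite properly infinite von Neumann algebra there is an ergodic completely positive contraction $T$, together with faithful functionals $\phi\leq\psi\leq2\phi$, such that $k(S_n\psi,S_n\phi)$ does not converge weakly.
\end{theorem}
\begin{proof}
We first construct the example on $\IB(\H)$. For $j\geq1$ let $K_j$, $\xi_j$, $\sigma_j$, $\chi_j$, $L_j$, $R_j$ be given by Lemma \ref{lem:block} with $\epsilon=2^{-j-1}\kappa$. Let $\H=\bigotimes_j(K_j,\xi_j)$. Then $\sigma=\bigotimes_j\sigma_j$ is a density operator on $\H$. It is faithful because its support commutes with every tensor factor. Let
\begin{equation*}
\rho=2\sigma-\bigotimes_j(\sigma_j-\chi_j).
\end{equation*}
Then $\sigma\leq\rho\leq2\sigma$, $\tr\rho\leq1+\kappa/2$ and $\rho\geq(\sigma_j+\chi_j)\otimes\sigma_{\neq j}$ for all $j$.

We write $a\approx_\delta b$ if $e^{-\delta}a\leq b\leq e^\delta a$. Let $\tau_{<j}$ be the maximally mixed state on the first $j-1$ factors. We choose integers $1=n_0<n_1<\dots$ inductively such that $T_j=e^{L_j/n_j}$ satisfies
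\begin{itemize}
\item[(1)] $\norm{T_j-\mathrm{id}}_{\mathrm{cb}}\leq2^{-j}$,
\item[(2)] $T_j^l\sigma_j\approx_{2^{-j}}\sigma_j$ for $l\leq n_{j-1}$,
\item[(3)] $\frac1{n_j}\sum_{l<n_j}(T_1\otimes\dots\otimes T_j)^l(\sigma_{<j}\otimes\beta)\approx_{2^{-j}}\tau_{<j}\otimes R_j\beta$ for $\beta\in\{\sigma_j,\sigma_j+\chi_j\}$,
\item[(4)] $n_j\tau_{<j}\otimes R_j\sigma_j\geq j\sigma_{<j}\otimes\sigma_j$.
\end{itemize}
All four conditions hold for large $n_j$, since the relevant limits are positive definite matrices. By (1), the product $T=\bigotimes_jT_j$ converges in norm to a quantum channel on the trace class. By (2) and (3),
\begin{equation}\label{eq:scale}
S_{n_j}(\beta\otimes\sigma_{\neq j})\approx_{2^{1-j}}n_j\,\tau_{<j}\otimes R_j\beta\otimes\sigma_{>j}.
\end{equation}

With (4), this gives $S_{n_j}\sigma\geq j\sigma/e$, so $T$ is conservative. The powers of $T_1\otimes\dots\otimes T_j$ converge to the completely depolarizing channel. Hence every fixed point of $T^\ast$ commutes with the first $j$ factors for all $j$, and $T$ is ergodic. By Theorem \ref{thm:main}, the only possible weak limit of $k(S_n\rho,S_n\sigma)$ is the scalar $\log\tr\rho\leq\kappa/2$. On the other hand, \eqref{eq:scale} and the monotonicity of the relative Hamiltonian give
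\begin{equation*}
k(S_{n_j}\rho,S_{n_j}\sigma)\geq1\otimes\bigl(\log R_j(\sigma_j+\chi_j)-\log R_j\sigma_j\bigr)\otimes1-2^{2-j}.
\end{equation*}
Thus $\liminf_j\tr(\sigma k(S_{n_j}\rho,S_{n_j}\sigma))\geq\kappa$, and the sequence does not converge weakly.

If $M$ is properly infinite with faithful normal state $\omega_0$, then $M\cong\IB(\H)\overline\otimes M$. We tensor $T$ with the map $\omega\mapsto\omega(1)\omega_0$ and take $\psi=\rho\otimes\omega_0$ and $\phi=\sigma\otimes\omega_0$. The resulting contraction is ergodic, and $k(S_n\psi,S_n\phi)=k(S_n\rho,S_n\sigma)\otimes1$.
\end{proof}

\begin{remark}
By Corollary \ref{cor:finite} and Theorem \ref{thm:counter}, a $\sigma$-finite factor is finite if and only if the relative Hamiltonians converge along the full sequence for every ergodic $T$ and all comparable faithful states. For the channel on $\IB(\H)$ above, Theorem \ref{thm:pointwise} (b) still applies. Thus compressing and taking ratios do not commute, even asymptotically.
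\end{remark}

\appendix
\section{The Hopf decomposition}

Results of this type are known for completely positive maps \cite{FR03,GK12}. We prove the statements we need for positive maps. We use Kadison's inequality $P(x^2)\geq P(x)^2$ for self-adjoint $x$. We also use Jensen's inequality $P(f_\epsilon(x))\leq f_\epsilon(Px)$ for $x\geq0$ and the operator monotone function $f_\epsilon(t)=t/(1+\epsilon t)$, see \cite{Cho74}. Both hold for all positive maps with $P1\leq1$.

\begin{proof}[Proof of Lemma \ref{lem:Hopf}]
Fix $z\in\Z$ with support $d$.

(a) Since $Pz\in\Z$, we have $cP(z)c=0$. As $z(z+\epsilon)^{-1}\leq z/\epsilon$ increases to $d$, it follows that $cP(d)c=0$. The remaining claims follow from positivity.

(b) Let $z_0=Qx-x\geq0$ and $y_n=\sum_{j<n}P^jz_0$. The sequence $cy_nc=Q^nx-x$ increases to some $Y\in M$. Let $u_\epsilon=\sup_nf_\epsilon(y_n)$ and $v_\epsilon=\sup_nf_\epsilon(Py_n)$. Then $Pu_\epsilon\leq v_\epsilon\leq u_\epsilon$. Moreover, $u_\epsilon-Pu_\epsilon\in\Z$ by telescoping, so that $cu_\epsilon c=cv_\epsilon c$. Letting $\epsilon\searrow0$ and exchanging the suprema gives $Y=Y-z_0$. Hence $z_0=0$. The case $x=-c$ shows that $c\in\N$. If $x\in\N$ is self-adjoint, then
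\begin{equation*}
Q(x^2)\geq cP(x)^2c=x^2+cP(x)dP(x)c.
\end{equation*}
Thus $x^2\in\N$ and $dP(x)c=0$.

(c) For positive $x\in\N$, the previous step gives $Px=x+dP(x)d\geq x$. Hence $P^nx$ increases, and it stays in $x+dMd$ by (a). If $x$ is a test, then $0\leq Hx-P^nx\leq Hc-P^nc\searrow0$, which implies weak$^\ast$ continuity.

(d) Let $y_0=\sup_nf_1(\sum_{j<n}P^jz)$. This is a test with support $d$, and $Py_0\leq y_0$ as in (b). Moreover, $\phi(P^ly_0)\leq\sum_{j\geq l}\phi(P^jz)\to0$.

(e) We may assume that $u$ is self-adjoint. Let $v\geq0$ with $Pv\leq v$, and for $t>0$ let $a=1+tv$ and $b=1+tPv$. Then $Pa\leq b\leq a$. Kadison's inequality for the map $b^{-1/2}P(a^{1/2}\,\cdot\,a^{1/2})b^{-1/2}$ and the element $a^{-1/2}ua^{-1/2}$ gives $P(ua^{-1}u)\geq ub^{-1}u$. Hence
\begin{equation*}
Q(cua^{-1}uc)\geq cub^{-1}uc\geq cua^{-1}uc,
\end{equation*}
and equality holds by (b). Differentiation at $t=0$ yields $cu(v-Pv)uc=0$. Taking $v=P^ly_0$ and summing over $l$, we get $cuy_0uc=0$. Thus $duc=0$.

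(f) Otherwise there are $\delta>0$ and tests $z_n$ with $\omega(z_n)-tS_n\phi(z_n)\geq\delta$ for all $n$. A weak$^\ast$ cluster point $z_\infty$ satisfies $\omega(z_\infty)\geq\delta$ and $tS_m\phi(z_\infty)\leq\norm\omega$ for all $m$. But then $z_\infty\in\Z\subset dMd$, so that $\omega(z_\infty)=0$, a contradiction.
\end{proof}

\end{document}
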